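\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\Nic}{\mathfrak{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Brr}{\operatorname{Bar}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\csh}{\mathsf{csh}}
\newcommand{\tl}{\triangleleft}

\theoremstyle{plain}
\newtheorem*{MR}{Main result}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}
\title{Cohomology of aperiodic and of bijective braidings,\\ with applications to a question of Farinati and Garc\'ia Galofre}
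\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the quantum symmetrizer identifies a quotient of the braided complex of a set-theoretic solution $\sigma$ to the Yang--Baxter equation with the Hochschild complex of its structure monoid. Lebed's theorem for idempotent solutions is extended to all solutions with $\sigma^{m+1}=\sigma^m$; for finite solutions this range is optimal. For a finite bijective solution, possibly degenerate, we prove over any commutative ring that the Nichols algebra complex of Farinati and Garc\'ia Galofre is a resolution if and only if $\sigma$ is involutive. This answers their question for finite solutions. For infinite involutive solutions we disprove their conjecture in characteristic~$3$. We also show that the braid group orbits of any finite bijective solution are those of finite racks.
\end{abstract}

\section{Introduction}

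A set-theoretic solution $\sigma\colon X\times X\to X\times X$ to the Yang--Baxter equation, or \emph{braiding}, comes with two (co)homology theories. The first is the braided (co)homology of \cite{CES,Leb13}. The second is the Hochschild (co)homology of the algebra $A$ of its structure monoid. The quantum symmetrizer $\QS$ compares them. Farinati and Garc\'ia Galofre \cite{FGG} observed that it factors through a complex $A\otimes\Nic\otimes A$, where $\Nic$ is the Nichols algebra of $-\sigma$. They asked whether this \emph{Nichols complex} is a resolution of $A$ in every characteristic, and for bijective braidings that are not involutive. A related question is due to Yang \cite[Question 7.5]{Yang}. To our knowledge, the answer was known to be positive for three classes:
\begin{enumerate}
\item involutive braidings in characteristic zero \cite{FGG};
\item finite non-degenerate involutive braidings in any characteristic, for which the symmetric group actions are conjugate to place permutations \cite{ESS} and $A$ is Koszul \cite{GIVB};
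\item idempotent braidings, by the main theorem of Lebed \cite{Leb}. Here the Nichols complex is the \emph{critical complex}, whose basis consists of the words with no adjacent pair fixed by $\sigma$.
\end{enumerate}
Individual negative cases can be read off known computations, such as that of \cite{SV} for the transpositions of $S_3$. Koszulity of $A$ alone does not decide the matter: Wiertel and Van Antwerpen found a non-involutive square-free solution with $A$ Koszul, see \cite{GI}.

We settle the problem for finite sets, both in the setting of \cite{Leb} and in that of \cite{FGG}.

\begin{MR}
Let $\sigma$ be a braiding on a finite set, and $\kk$ a non-zero commutative ring.
\begin{enumerate}
\item The quantum symmetrizer is a quasi-isomorphism between the critical and the Hochschild complexes, for all coefficients, if and only if $\sigma^{m+1}=\sigma^m$ for some $m$.
\item If $\sigma$ is bijective, then the Nichols complex is a resolution if and only if $\sigma^2=\Id$.
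\end{enumerate}
\end{MR}

The ``if'' part of Point~1 holds for infinite sets as well. That of Point~2 does not: Example~\ref{EX:Infinite} is a countable involutive braiding for which it fails in characteristic~$3$. In characteristic zero we obtain a resolution whenever $\sigma^{m+2}=\sigma^m$, on any set. This class contains both the involutive and the idempotent braidings. Theorems~\ref{T:Aperiodic} and~\ref{T:Bijective} contain the precise statements.

Section~\ref{S:Quot} turns the problem into a property of the individual orbits of the positive braid monoids. In Section~\ref{S:NonInv} we show that only the orbits surviving the inversion of the full twist matter. That the full twist controls the relations of Nichols algebras is known, see e.g.\ \cite{Fang}; we use it for the whole bar complex, in place of the discrete Morse theory of \cite{Leb}. For arbitrary non-bijective braidings this gives a criterion rather than a list, and Example~\ref{EX:Truncated} shows that the cycle lengths of $\sigma$ do not suffice there. We do not treat the pseudo-unital variant of Lebed's theorem.

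Section~\ref{S:Bij} is devoted to bijective braidings. Non-degenerate ones have the same braid group actions as racks \cite{Sol,LV}. We prove an orbit-by-orbit version of this with no non-degeneracy assumption. The proof combines an entropy count with the braided de Finetti argument of Gohm and K\"ostler \cite{GK}; related methods were applied to unitary solutions by Conti and Lechner \cite{CL}. Racks are then handled using the Betti numbers computed by Etingof and Gra\~na \cite{EG} and an identity from \cite{DKKT}, which also underlies the freeness criterion of Heckenberger and Zheng \cite{HZ}. The longer proofs are collected in Section~\ref{S:Proof}.

\section{Quotients of the braided complex}\label{S:Quot}

Throughout, $\kk$ is a non-zero commutative ring and $\otimes=\otimes_\kk$. A \emph{braided set} is a set $X$ with a map $\sigma\colon X^2\to X^2$ such that the operators $b_i=\Id^{i-1}\times\sigma\times\Id^{n-i-1}$ define an action of the positive braid monoid $B_n^+$ on $X^n$. Its \emph{structure monoid} $M$ is generated by $X$, with the relations $xy=y'x'$ for $\sigma(x,y)=(y',x')$. Put $V=\kk X$ and $A=\kk M=\kk\oplus A_+$. The algebra $A$ is $\kk$-free and graded by word length, with $A_n=V^{\otimes n}/\sum_i(1-b_i)V^{\otimes n}$.

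For $s\in S_n$, let $T_s\in B_n^+$ be its lift along a reduced word, of length $|s|$. The lift $\Delta_n$ of the longest permutation satisfies $\Delta_nb_i=b_{n-i}\Delta_n$. The \emph{full twist} $\theta_n=\Delta_n^2$ is central and divisible by each $b_i$. With $Sh_{p,q}$ the set of $(p,q)$-shuffles, put
\[
\QS_n=\sum_{s\in S_n}(-1)^{|s|}T_s,\qquad
\sh_{p,q}=\sum_{s\in Sh_{p,q}}(-1)^{|s|}T_s,\qquad
\csh_{p,q}=\sum_{s\in Sh_{p,q}}(-1)^{|s|}T_{s^{-1}}.
\]
The quantum symmetrizer $\QS_n$ commutes with $\Delta_n$, is divisible on either side by each $1-b_i$, and factors as
\begin{equation}\label{E:Fact}
\QS_{p+q}=\sh_{p,q}\,(\QS_p\otimes\QS_q)=(\QS_p\otimes\QS_q)\,\csh_{p,q}.
\end{equation}

The \emph{braided complex} consists of the bimodules $C_n=A\otimes V^{\otimes n}\otimes A$, with differential $\sum_i(-1)^{i-1}(d_i^l-d_i^r)$. Here $d_i^l$ (resp.\ $d_i^r$) braids the $i$th letter to the left (resp.\ right) end of the word and multiplies it into the adjacent copy of $A$. We use the following facts from \cite{FGG} and \cite[Section 6]{Leb}. The maps $\Id\otimes\QS_n\otimes\Id$ form a morphism from $C_*$ to the normalized bar resolution $A\otimes A_+^{\otimes *}\otimes A$. On cochains with values in a bimodule-algebra, this morphism preserves cup products.

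Call a graded submodule $J$ of $\ker\QS\subseteq\bigoplus_nV^{\otimes n}$ \emph{admissible} if $A\otimes J\otimes A$ is a subcomplex, and denote the quotient by $C_*(J)$. There are three examples.
\begin{itemize}
\item The span of the words having an adjacent pair fixed by $\sigma$ gives the \emph{critical complex} \cite{Leb}.
\item For involutive $\sigma$, the ideal generated by the image of $1+\sigma$ gives the complex $B/Invo$, conjectured in \cite{FGG} to be a resolution.
\item The choice $J=\ker\QS$ gives the \emph{Nichols complex} $A\otimes\Nic\otimes A$, where $\Nic_n=V^{\otimes n}/\ker\QS_n$.
\end{itemize}

Let $L$ be a $\kk B_n^+$-module. For a composition $\lambda$ of $n$, let $L_\lambda$ be the quotient of $L$ by all the $(1-b_j)L$ with $j$ not a partial sum of $\lambda$. Let $K_r(L)$ be the direct sum of the $L_\lambda$ for $\lambda$ with $r$ parts, so that $K_n(L)=L$. Put $d=\sum_{i=1}^{r-1}(-1)^i\mu_i$, where $\mu_i$ is the projection merging the parts $i$ and $i+1$. Adding a copy of $L$ in degree $n+1$, we get a complex
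\[
K(L)\colon\qquad L\xrightarrow{\ \QS_n\ }K_n(L)\xrightarrow{\ d\ }K_{n-1}(L)\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }K_1(L)\longrightarrow0 .
\]

\begin{definition}
The module $L$ is \emph{exact} if $H_r(K(L))=0$ for all $r\le n$. It is \emph{quadratic} if the kernel of $\QS_n$ on $L$ equals $\sum_i\ker(1-b_i)$.
\end{definition}

Both properties pass to direct sums and summands. For a permutation module they can thus be checked orbit by orbit. For $n\le2$ every module has both.

The part of $K(V^{\otimes n})$ in degrees $\le n$ is the word length $n$ component $\Brr(n)$ of the reduced bar complex $\Brr=\bigoplus_rA_+^{\otimes r}$. It is a bounded complex of free $\kk$-modules, which splits if it is acyclic below its top degree. Hence:

\begin{lemma}\label{L:Split}
If $V^{\otimes n}$ is exact, then $\Brr(n)$ is the direct sum of a contractible complex and of the projective module $\im\QS_n\cong\Nic_n$ placed in degree $n$. In particular, $V^{\otimes n}$ remains exact after any base change.
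\end{lemma}

\begin{proposition}\label{PR:Criterion}
For an admissible $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] $C_*(J)$ is a resolution of $A$;
\item[(b)] $J=\ker\QS$, and all the $V^{\otimes n}$ are exact;
\item[(c)] for all coefficient bimodules, $\QS$ induces quasi-isomorphisms between the (co)chain complexes obtained from $C_*(J)$ and the Hochschild (co)chain complexes of $A$.
\end{enumerate}
\end{proposition}

So if the Nichols complex is not a resolution, then no other quotient $C_*(J)$ is one.

\begin{proof}
Filter the cone of the map from $C_*(J)$ to the bar resolution by the word length of the part lying between the two outer factors. In each total length the filtration is finite. Its graded pieces are the complexes $A\otimes K^J(n)\otimes A$, where $K^J(n)$ is $K(V^{\otimes n})$ with its term of degree $n+1$ replaced by $V^{\otimes n}/J_n$; the piece $n=0$ is acyclic. Condition (b) says that all the $K^J(n)$ are acyclic, and so implies (a). Conversely, if $n$ is minimal with $K^J(n)$ not acyclic, then the total length $n$ part of the cone has the same non-zero homology.

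Under (a) and (b), $C_*(J)$ is a projective resolution by Lemma~\ref{L:Split}. Thus $\QS$ is a homotopy equivalence, which gives (c). Finally, (c) for the free bimodule of rank one is (a).
\end{proof}

An orbit is said to be of \emph{Young type} if it is isomorphic to $S_n/Y$ for a Young subgroup $Y$, with each $b_i$ acting as the transposition $s_i$. One-point orbits are an example.

\begin{lemma}\label{L:Young}
If $O$ is of Young type, then $\kk O$ is exact and quadratic. If $\QQ\subseteq\kk$, then so is every $\kk S_n$-module.
\end{lemma}

\begin{proof}
Let $n\ge2$, and let $\Sigma$ be the Coxeter complex of $S_n$, a triangulated sphere of dimension $n-2$. In degrees $\le n$, $K(\kk[S_n/Y])$ is, up to shift and sign, the augmented chain complex of $\Sigma/Y$.

If $Y$ is trivial, the only homology of this complex is generated by the fundamental class $\sum_s(-1)^{|s|}s=\QS_n(1)$. Moreover, $\kk S_n/\sum_i\ker(1-b_i)$ is the sign module, on which the map induced by $\QS_n$ is injective.

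If $Y$ is non-trivial, then $\Sigma/Y$ is isomorphic to the part of $\Sigma$ in a closed chamber of $Y$. This is the join of a non-empty simplex with a (possibly empty) sphere, so it is contractible. Modulo $\sum_i\ker(1-b_i)$, all elements of $O$ agree up to sign, and one fixed by some $s_i$ vanishes. So this sum is all of $\kk O$.

For the last assertion, any $\QQ S_n$-module is a summand of a free one.
\end{proof}

\section{Non-invertible braidings}\label{S:NonInv}

\begin{definition}
The \emph{$n$th core} of $(X,\sigma)$ is the direct limit
\[
\widehat{X^n}=\varinjlim\big(X^n\xrightarrow{\theta_n}X^n\xrightarrow{\theta_n}\cdots\big).
\]
\end{definition}

The $b_i$ act on the core bijectively, since they divide the central element $\theta_n$. For finite $X$, the core is the set of $\theta_n$-periodic words.

\begin{theorem}\label{T:Core}
The Nichols complex of a braided set is a resolution if and only if all the modules $\kk\widehat{X^n}$ are exact. If these modules are moreover quadratic, then $\ker\QS$ is the ideal generated by $\ker(1-\sigma)$.
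\end{theorem}

Call $\sigma$ \emph{aperiodic} if for each $w\in X^2$ there is an $m$ with $\sigma^{m+1}w=\sigma^mw$. Call it \emph{eventually involutive} if for each $w$ there is an $m$ with $\sigma^{m+2}w=\sigma^mw$.

\begin{theorem}\label{T:Aperiodic}
Let $(X,\sigma)$ be a braided set.
\begin{enumerate}
\item If $\sigma$ is aperiodic, then its critical complex is a free resolution of $A$. So $\QS$ identifies the critical and the Hochschild (co)homology with any coefficients, together with the cup products when they are defined. Conversely, if $X$ is finite and the critical complex is a resolution, then $\sigma$ is aperiodic.
\item If $\sigma$ is eventually involutive and $\QQ\subseteq\kk$, then its Nichols complex is a resolution, and $\Nic$ is a quadratic algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
On the cores one may cancel $b_i^m$. So $b_i=1$ there in the first case, and $b_i^2=1$ in the second. Lemma~\ref{L:Young} and Theorem~\ref{T:Core} then show that the Nichols complex is a resolution and that $\ker(1-\sigma)$ generates $\ker\QS$.

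Suppose that $\sigma$ is aperiodic. Any $z\in\ker(1-\sigma)$ equals $\sigma^mz$, which for large $m$ is a combination of fixed pairs. So the Nichols complex is the critical complex, and Proposition~\ref{PR:Criterion} applies.

Conversely, if the critical complex is a resolution, then $\ker\QS_2=\ker(1-\sigma)$ is spanned by the fixed pairs, by Proposition~\ref{PR:Criterion}. The sum of the elements of a $\sigma$-cycle lies in this kernel. So all cycles have length $1$, which for finite $X$ means that $\sigma$ is aperiodic.
\end{proof}

An idempotent power of $\sigma$ defines the same monoid as $\sigma$ when $\sigma$ is aperiodic. This does not reduce Point~1 to \cite{Leb}, because that power need not be a braiding.

\begin{example}
Let $t$ be a nilpotent element of a commutative ring $X$, and $\sigma(x,y)=(y,\,tx+(1-t)y)$. This braiding multiplies the difference of the two letters by $-t$, so it is aperiodic. Its critical words are those with no two equal neighbours, and they index a free resolution of $A$. For $X=\ZZ/4$ and $t=2$, the idempotent $\sigma^2$ is not a braiding: the two sides of the Yang--Baxter equation send $(1,0,0)$ to $(0,0,0)$ and to $(2,0,0)$.
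\end{example}

\begin{example}
Let $(\{1,\ldots,N\},\triangleright)$ be a Laver table, and $\sigma(p,q)=(p\triangleright q,p)$. One has $p\triangleright q>p$ for $p<N$, $N\triangleright q=q$, and $p\triangleright N=N$ \cite{Deh}. Thus the $\sigma$-periodic pairs are those containing $N$, and $\sigma$ flips them. So $B_n^+$ acts on the core by permuting letters, and all its orbits there are of Young type. By Theorem~\ref{T:Core}, the Nichols complex is a resolution over any $\kk$.
\end{example}

\begin{example}\label{EX:Truncated}
Being eventually involutive is not necessary for a resolution. Take a permutation $f$ of a finite set $Y$ and put $X=\{0,x\}\sqcup Y$. Set $\sigma(x,y)=(x,f(y))$ for $y\in Y$, and send all other pairs to $(0,0)$. Both sides of the Yang--Baxter equation are constant, so the cores for $n\ge3$ are points. The Nichols complex is thus a resolution, whatever the cycles of $f$ are.

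Nor is it sufficient in positive characteristic, even for finite $X$. On $X=\{0,x,y_+,y_-,z\}$, set $\sigma(x,y_\pm)=(x,y_\mp)$ and $\sigma(y_\pm,z)=(y_\mp,z)$, and send all other pairs to $(0,0)$. This is a braiding with $\sigma^3=\sigma$. Both $b_1$ and $b_2$ exchange the words $w_\pm=xy_\pm z$. So $w_+-w_-$ is a cycle in $K_3$, whereas $\QS_3(w_\pm)=\pm3(w_+-w_-)$. This orbit is not exact unless $3$ is invertible in $\kk$.
\end{example}

\section{Bijective braidings}\label{S:Bij}

A \emph{rack} is a set $R$ with an operation $\tl$ such that $(x,y)\mapsto(y,x\tl y)$ is a bijective braiding. Equivalently, all translations $x\mapsto x\tl y$ are automorphisms of $(R,\tl)$. The \emph{orbits} of $R$ are those of the group generated by the translations. A rack is a \emph{quandle} if $x\tl x=x$ for all $x$. Its braiding is involutive if and only if the rack is \emph{trivial}, i.e., $x\tl y=x$ for all $x,y$.

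\begin{theorem}\label{T:Rack}
Let $\sigma$ be a bijective braiding on a finite set $X$, and let $w\in X^n$. There are a finite rack $R$ and $B_m$-equivariant maps $\varphi_m\colon R^m\to X^m$, $m\ge1$, such that each $\varphi_m$ is injective on every orbit, and $w$ lies in the image of $\varphi_n$.

In particular, if $\sigma$ is involutive, then all the orbits in $X^n$ are of Young type.
\end{theorem}

\begin{theorem}\label{T:Bijective}
Let $\sigma$ be a bijective braiding on a finite set. Its Nichols complex is a resolution of $A$ if and only if $\sigma^2=\Id$. In this case $\ker\QS$ is the ideal generated by the fixed pairs and the image of $1+\sigma$.
\end{theorem}

When $2$ is invertible the fixed pairs are redundant, and we obtain the conjecture of \cite{FGG} on $B/Invo$ for finite sets. The need for them otherwise is already visible for $\sigma=\Id$, as noted in \cite{FGG}. The next example shows that finiteness cannot be dropped from the conjecture or from either theorem. Its first step is an instance of Rump's cycle set construction \cite{Rump}.

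\begin{example}\label{EX:Infinite}
Put $Y=\ZZ^\NN$. For $c,c'\in Y$, let $\epsilon(c,c')\in Y$ have $j$th term $1$ if $c$ and $c'$ agree in all places before $j$, and $0$ otherwise. Define $\Gamma_n\colon Y^n\to Y^n$ by
\[
\Gamma_n(c_1,\ldots,c_n)=(y_1,\ldots,y_n),\qquad y_i=\phi_i(c_i),\qquad \phi_i(c)=c+\sum_{j<i}\epsilon(c_j,c).
\]
The map $\phi_i$ changes each term of $c$ by a function of the preceding terms. So it is bijective and preserves $\epsilon$. It follows that $\Gamma_n$ is bijective and that $(y_i,y_{i+1})=\Gamma_2(\phi_i(c_i),\phi_i(c_{i+1}))$. Put $\sigma=\Gamma_2\circ\mathrm{flip}\circ\Gamma_2^{-1}$. Then $\Gamma_ns_i=b_i\Gamma_n$, so $\sigma$ is an involutive braiding. We call $c_i$ the \emph{colour} of the $i$th letter.

Let $\mathbf t$ denote the constant sequence with value $t$. The fixed pairs are the $(c,c+\mathbf1)$. Any other pair is flipped, up to a change of finitely many terms in each letter. Hence $\sigma$ restricts to $Y_1\sqcup Y_2\sqcup Y_3$, where $Y_t$ is the countable set of sequences eventually equal to $t$. Now put
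\[
X=Y_1\sqcup(Y_2\times\{+,-\})\sqcup Y_3,
\]
and lift $\sigma$ as follows. In a non-fixed pair, the signs change places together with the letters. A fixed pair has exactly one letter in $Y_2$, and its sign is reversed.

This lift is involutive. To check the Yang--Baxter equation on a triple, consider its colours. If they are distinct, no fixed pair is met. If exactly two coincide, then on each side of the equation the two letters of that colour meet once, as a fixed pair, and the same sign is reversed. If all three coincide, then the triple lies over $Y_1\times Y_2\times Y_3$, and each side reverses the middle sign three times.

Both $b_1$ and $b_2$ exchange the words $(\mathbf1,(\mathbf2,\pm),\mathbf3)$. As in Example~\ref{EX:Truncated}, this orbit is not exact in characteristic~$3$. By Proposition~\ref{PR:Criterion}, neither the Nichols complex nor $B/Invo$ is then a resolution.
\end{example}

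\section{Proofs}\label{S:Proof}

\subsection*{Proof of Theorem~\ref{T:Core}}

Since $\theta_n$ is central, it acts on $K(V^{\otimes n})$. Direct limits are exact, so
\begin{equation}\label{E:Limit}
H_r\big(K(\kk\widehat{X^n})\big)=\varinjlim\big(H_r(K(V^{\otimes n})),\,\theta_n\big).
\end{equation}
With Proposition~\ref{PR:Criterion}, this gives the ``only if'' part. For the converse we use induction on $n$. By \eqref{E:Limit} it is enough to prove:
\begin{quote}
$(*)$ If $V^{\otimes p}$ is exact for all $p<n$, then $\theta_n$ acts as the identity on $H_r(K(V^{\otimes n}))$ for $r\le n$.
\end{quote}

Put $\alpha_r=(-1)^{r(r+1)/2}\Delta_r$ and $\alpha_0=1$. For $r\ge1$, the following antipode identities hold in $\ZZ B_r^+$:
\begin{equation}\label{E:Antipode}
\sum_{j=0}^r\sh_{j,r-j}\,(\alpha_j\otimes1)=0,\qquad\sum_{j=0}^r(\alpha_j\otimes1)\,\csh_{j,r-j}=0 .
\end{equation}
Indeed, the $j$th term of the first sum is $(-1)^j\sum_s(-1)^{|s|}T_s$, over all $s$ with $s(1)>\cdots>s(j)$ and $s(j+1)<\cdots<s(r)$. A permutation that occurs does so exactly for $j=s^{-1}(1)-1$ and $j=s^{-1}(1)$, so everything cancels. The second identity follows by reversing braid words.

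Crossing whole words over each other induces a braiding on $M\setminus\{1\}$. Products slide through its crossings, and a crossing followed by the product equals the product \cite[Theorem 1]{Leb}. So $B_r^+$ acts on $A_+^{\otimes r}$, with $\mu_ib_i=\mu_i$. We need three chain maps.
\begin{itemize}
\item The shuffle product $\sh\colon\Brr\otimes\Brr\to\Brr$. In $d(a\mathbin{\sh}a')$, the terms multiplying a factor of $a$ with a factor of $a'$ cancel in pairs, because $\mu_ib_i=\mu_i$. Sliding products through crossings turns the other terms into $da\mathbin{\sh}a'+(-1)^{\deg a}a\mathbin{\sh}da'$.
\item The components $\delta_p\colon\Brr(n)\to\Brr(p)\otimes\Brr(n-p)$ of the deconcatenation coproduct.
\item The map $\alpha\colon\Brr\to\Brr$ given by $\alpha_r$ in degree $r$. To see that it is a chain map, note that $\Delta_n$ is the product of $\Delta_{\lambda_1}\times\cdots\times\Delta_{\lambda_r}$ and of the $\lambda$-cabling of $\Delta_r$. So the action of $\Delta_r$ on $A_{\lambda_1}\otimes\cdots\otimes A_{\lambda_r}$ is induced by that of $\Delta_n$ on $V^{\otimes n}$. This yields $\mu_i\Delta_r=\Delta_{r-1}\mu_{r-i}$, whence $d\alpha=\alpha d$. It also yields $\alpha^2=\theta_n$ on $\Brr(n)$.
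\end{itemize}
As $\Delta_n$ commutes with $\QS_n$, the map $\alpha$ acts on $H_r(K(V^{\otimes n}))$ for $r\le n$.

Let $z\in\Brr(n)$ be a cycle of degree $r$. The first identity of \eqref{E:Antipode} reads
\[
z+\alpha z=-\sum_{0<p<n}\sh(z_p),\qquad z_p=(\alpha\otimes1)\,\delta_pz .
\]
Each $z_p$ is a cycle of degree $r$ in $\Brr(p)\otimes\Brr(n-p)$. Apply Lemma~\ref{L:Split} to both factors. If $r<n$, then $z_p$ is a boundary, and so is $\sh(z_p)$. If $r=n$, then $z_p$ lies in the image of $\QS_p\otimes\QS_{n-p}$, so $\sh(z_p)\in\im\QS_n$ by \eqref{E:Fact}. Hence $\alpha=-1$ on $H_r(K(V^{\otimes n}))$, and $\theta_n=\alpha^2=1$ there. This proves $(*)$.

For the last assertion, put $I_n=\sum_i\ker(1-b_i)\subseteq V^{\otimes n}$. It is the degree $n$ part of the ideal generated by $\ker(1-\sigma)$. Both $I_n$ and $\ker\QS_n\supseteq I_n$ are stable under $\Delta_n$. Assume that $\ker\QS_p=I_p$ for $p<n$, and take $z\in\ker\QS_n$. By \eqref{E:Fact} and Lemma~\ref{L:Split}, for $0<p<n$ we have
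\[
\csh_{p,n-p}\,z\in\ker(\QS_p\otimes\QS_{n-p})=I_p\otimes V^{\otimes(n-p)}+V^{\otimes p}\otimes I_{n-p}.
\]
This submodule of $I_n$ is stable under $\alpha_p\otimes1$. So the second identity of \eqref{E:Antipode} gives $z+\alpha_nz\in I_n$. Thus $\theta_n$ acts trivially on $\ker\QS_n/I_n$, and this module coincides with its direct limit. The limit is the analogous quotient for $\kk\widehat{X^n}$, which is zero by assumption. \qed

\subsection*{Proof of Theorem~\ref{T:Rack}}

Let $\Omega$ be the space of sequences $\omega=(x_1,x_2,\ldots)$ in $X$, with the uniform product measure $\mu$. As $\sigma$ is bijective, $B_\infty$ acts on $\Omega$ preserving $\mu$. Functions and sigma-algebras are taken modulo null sets.

We use the conditional entropy $H(\mathcal A\mid\mathcal B)$, the supremum of $H(\mathcal P\mid\mathcal B)$ over finite partitions $\mathcal P\subseteq\mathcal A$, and three of its standard properties \cite{Rok}. It obeys the chain rule. It vanishes only if $\mathcal A\subseteq\mathcal B$. If it is finite, then almost all conditional measures given $\mathcal B$ are purely atomic on $\mathcal A$.

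Let $\cF_k$ be the sigma-algebra of sets invariant under $b_{k+1},b_{k+2},\ldots$, so $\cF_0\subseteq\cF_1\subseteq\cdots$. Choose a real random variable $\xi$ generating $\cF_0$. Then $\cF_k$ is generated by $x_1,\ldots,x_k$ and $\xi(x_{k+1},x_{k+2},\ldots)$. The letters being independent, $h=H(\cF_{k+1}\mid\cF_k)$ does not depend on $k\ge0$.

\smallskip\noindent\emph{Step 1: $h$ is finite.}
Let $\mathcal I_N$ be the sigma-algebra of sets invariant under $b_1,\ldots,b_{N-1}$, and $\mathcal J_N$ that of sets invariant under $b_2,\ldots,b_{N-1}$. Let $h_N$ be the entropy of the partition of $X^N$ into orbits. For a finite partition $\mathcal P\subseteq\cF_1\subseteq\mathcal J_N$, one has
\[
H(\mathcal P\mid\mathcal I_N)\le H(\mathcal J_N\mid\mathcal I_N)=\log|X|+h_{N-1}-h_N .
\]
Since all $h_N$ are non-negative, $h_{N-1}-h_N\le1$ for infinitely many $N$. The $\mathcal I_N$ decrease to $\cF_0$, so the left-hand side tends to $H(\mathcal P\mid\cF_0)$ by reverse martingale convergence. Hence $h\le\log|X|+1$.

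\smallskip\noindent\emph{Step 2: independent colours.}
Let $c_1$ be a real random variable generating $\cF_1$. Put $g_i=b_1\cdots b_{i-1}$ and $c_i=c_1\circ g_i$. We have $g_ib_j=b_{j+1}g_i$ for $j\le i-2$, and $g_ib_j=b_jg_i$ for $j>i$. Therefore
\begin{equation}\label{E:Colours}
c_i\circ b_i=c_{i+1},\qquad c_i\circ b_j=c_i\quad\text{for }j\notin\{i-1,i\}.
\end{equation}
In particular $c_i$ is $\cF_i$-measurable. All the $c_i$ have the same conditional law given $\cF_0$.

Take a bounded Borel function $f$. For $j>k$ we have $c_j=c_{k+1}\circ b_{k+1}\cdots b_{j-1}$, so $u=\mathbb E(f(c_j)\mid\cF_k)$ does not depend on $j>k$. Let $f_\infty$ be a weak limit point of the sequence $f(c_j)$ in $L^2$. By \eqref{E:Colours} it is invariant under every $b_i$. So $u=\mathbb E(f_\infty\mid\cF_k)=f_\infty$ is $\cF_0$-measurable. This means that $c_{k+1}$ is conditionally independent of $\cF_k$ given $\cF_0$. Consequently the $c_i$ are conditionally independent and identically distributed, and
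\[
H(c_{k+1}\mid\cF_k)=H(c_{k+1}\mid\cF_0)=H(c_1\mid\cF_0)=h=H(\cF_{k+1}\mid\cF_k).
\]
As $h<\infty$, the chain rule shows that $\cF_k$ and $c_{k+1}$ generate $\cF_{k+1}$. By induction, $c_1,\ldots,c_k$ generate $\cF_k$ for all $k\ge1$.

\smallskip\noindent\emph{Step 3: the operation.}
The variable $(x_1,\ldots,x_m)$ is $\cF_m$-measurable. The variable $c_2\circ b_1$ is $\cF_2$-measurable, since $b_1$ commutes with $b_3,b_4,\ldots$. So there are Borel maps $\varphi_m$ and $\tl$ with
\begin{equation}\label{E:Phi}
(x_1,\ldots,x_m)=\varphi_m(c_1,\ldots,c_m),\qquad c_2\circ b_1=c_1\tl c_2 .
\end{equation}
The braid $t=(b_2\cdots b_i)g_i$ satisfies $tb_i=b_1t$ and $c_1\circ t=c_i$. Also $b_1t=g_{i+1}g_i=(b_2\cdots b_i)g_{i+1}$, so $c_2\circ t=c_{i+1}$. Composing the second equality of \eqref{E:Phi} with $t$ gives
\begin{equation}\label{E:Op}
c_{i+1}\circ b_i=c_i\tl c_{i+1}.
\end{equation}

\smallskip\noindent\emph{Step 4: the rack.}
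Disintegrate $\mu$ over $\cF_0$. Almost every conditional measure $\nu$ is $B_\infty$-invariant and satisfies the countably many identities \eqref{E:Colours}--\eqref{E:Op} almost everywhere. By Steps~1 and~2, almost every $\nu$ also makes the $c_i$ independent, with a common purely atomic law $p$. Choose such a $\nu$ giving positive mass to the sequences starting with $w$. Let $R$ be the countable set of atoms of $p$.

Every point of $R^m$ is a value of $(c_1,\ldots,c_m)$ with positive probability. So $R$ is closed under $\tl$, and by \eqref{E:Colours} and \eqref{E:Op} the map $\sigma_R(x,y)=(y,x\tl y)$ is a braiding on $R$. It has finite order because $\sigma$ does, so $R$ is a rack. By \eqref{E:Phi}, the maps $\varphi_m\colon R^m\to X^m$ are equivariant and $w\in\im\varphi_n$.

Suppose that $g\in B_m$ fixes $\varphi_m(r)$. Then $g$ fixes almost every $\omega$ whose first $m$ colours form $r$, so $gr=r$. Thus $\varphi_m$ is injective on orbits.

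Finally, $\sigma_R$ preserves $p\otimes p$, so $p(x\tl y)=p(x)$. The orbits of the rack $R$ are therefore finite. Replace $R$ by the union of the orbits of the entries of one preimage of $w$. This is the required finite rack.

If $\sigma$ is involutive, then so is $\sigma_R$, by the properties of $\varphi_2$. Then $B_n$ acts on $R^n$ by place permutations, and the orbit of $w$ is of Young type. \qed

\subsection*{Proof of Theorem~\ref{T:Bijective}}

If $\sigma$ is involutive, then all the $V^{\otimes n}$ are exact and quadratic, by Theorem~\ref{T:Rack} and Lemma~\ref{L:Young}. The kernel of $1-\sigma$ is spanned by the fixed pairs and the image of $1+\sigma$. Proposition~\ref{PR:Criterion} completes this direction.

Now suppose that $\sigma^2\ne\Id$ and that all the $\kk X^n$ are exact. We derive a contradiction.

\smallskip\noindent\emph{Step 1: reduction to a rack over $\CC$.}
By Lemma~\ref{L:Split} we may take $\kk$ to be a field. The differentials of $K(\kk X^n)$ are integer matrices. Their ranks do not decrease on passing to $\CC$, and two consecutive ranks never add up to more than the dimension of the middle term. So the $\CC X^n$ are exact.

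Apply Theorem~\ref{T:Rack} to a pair not fixed by $\sigma^2$. We obtain a non-trivial finite rack $R$ such that every orbit in $R^n$ is isomorphic to one in $X^n$. So all the $\CC R^n$ are exact. From now on $X=R$ and $\kk=\CC$.

These modules are also quadratic. For the Hermitian product making $R^n$ orthonormal, the $b_i$ are unitary. With $w_0$ the longest permutation, $T_s^{-1}=\Delta_n^{-1}T_{w_0s^{-1}}$, so the adjoint of $\QS_n$ is $\pm\Delta_n^{-1}\QS_n$. Exactness in degree $n$ then gives
\begin{equation}\label{E:Quad}
\ker\QS_n=(\im\QS_n)^\perp=\Big(\bigcap_i\im(1-b_i)\Big)^\perp=\sum_i\ker(1-b_i).
\end{equation}

\smallskip\noindent\emph{Step 2: $R$ is not a quandle.}
Suppose it is one. Let $\mathrm{Inn}$ be the finite group generated by the translations, and $\pi\colon R\to\overline R$ the projection to the set of orbits, viewed as a trivial quandle. With trivial coefficients the braided complex becomes the rack complex $D_n=V^{\otimes n}$, with
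\[
\partial(x_1,\ldots,x_n)=\sum_i(-1)^{i-1}\big[(x_1\tl x_i,\ldots,x_{i-1}\tl x_i,x_{i+1},\ldots,x_n)-(x_1,\ldots,\widehat{x_i},\ldots,x_n)\big].
\]
Put $I=\ker\QS$. By Proposition~\ref{PR:Criterion}, $\QS$ identifies $H_*(D/I)$ with $H_*(M;\CC)$. We will show that in the exact sequence
\begin{equation}\label{E:LES}
H_3(D)\longrightarrow H_3(D/I)\longrightarrow H_2(I)\longrightarrow H_2(D)
\end{equation}
the first map is surjective and the last one is not injective, which is absurd.

For an orbit $O$, put $u_O=\sum_{x\in O}x$. Tensor products of the $u_O$ are cycles, so $\pi_*\colon H_n(D)\to(\CC\overline R)^{\otimes n}$ is onto. Etingof and Gra\~na \cite{EG} proved that $\dim H_n(D)=|\overline R|^n$ for every finite rack. So $\pi_*$ is bijective.

Let $e$ be the exponent of $\mathrm{Inn}$. The elements $x^e$, $x\in R$, are central in $M$. Inverting them is a flat localization. It turns $\CC M$ into the algebra of the group $G$ with the same presentation as $M$, and leaves the trivial module unchanged. So $H_*(M;\CC)=H_*(G;\CC)$. The kernel of the action of $G$ on $R$ is central and of finite index, so $[G,G]$ is finite by Schur's theorem. Since $G/[G,G]=\ZZ^{\overline R}$, the map $\pi$ induces an isomorphism $H_n(M;\CC)\cong\Lambda^n(\CC\overline R)$. By the naturality of $\QS$, the first map of \eqref{E:LES} becomes the projection $(\CC\overline R)^{\otimes3}\to\Lambda^3(\CC\overline R)$. It is surjective.

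By \eqref{E:Quad}, $I_1=0$, $I_2=\ker(1-\sigma)$, and $I_3=I_2\otimes V+V\otimes I_2$. One computes
\[
\partial(x,y,z)=\partial(x,y)\otimes z+(x\tl z,y\tl z)-(x,y)=\psi_x(\sigma(y,z))-\psi_x(y,z),
\]
where $\psi_x(y,z)=(x,y)+(x\tl y,z)$. For $\rho\in I_2$ we have $\partial\rho\in I_1=0$. Hence $\partial(\rho\otimes z)=\rho\tl z-\rho$ and $\partial(x\otimes\rho)=0$. So $H_2(I)$ is the space of $\mathrm{Inn}$-coinvariants of $I_2$. As $R$ is non-trivial, it has an orbit $O$ with $|O|\ge2$. The element
\[
\rho_0=|O|\sum_{x\in O}x\otimes x-u_O\otimes u_O
\]
is non-zero, and invariant under $\sigma$ and under the finite group $\mathrm{Inn}$. Its class in $H_2(I)$ is therefore non-zero. But $\pi_*\rho_0=0$, so its class in $H_2(D)$ vanishes. This is the desired contradiction.

\smallskip\noindent\emph{Step 3: cyclic racks.}
So $x\tl x\ne x$ for some $x$. The translation by $y\tl x$ is the conjugate of the translation by $y$ under the translation by $x$. Hence $x,\ x\tl x,\ (x\tl x)\tl x,\ldots$ all have the same translation. They form a subrack $\ZZ/m$, with $m\ge2$ and $\sigma(i,j)=(j,i+1)$. Its powers are unions of braid orbits, so \eqref{E:Quad} holds for it, and we assume $R=\ZZ/m$.

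For $\zeta^m=1$, put $v_\zeta=\sum_i\zeta^{-i}[i]\in V$. Then $\sigma(v_\zeta\otimes v')=\zeta\,v'\otimes v_\zeta$ for all $v'\in V$. If $m\ge3$, choose $\zeta\ne\pm1$, and let $n$ be the order of $q=-\zeta$. The operator $\QS_n$ multiplies $v_\zeta^{\otimes n}$ by $\prod_{j=1}^n(1+q+\cdots+q^{j-1})=0$. However, $v_\zeta^{\otimes n}$ is an eigenvector of each $b_i$ with eigenvalue $\zeta\ne1$, so it is orthogonal to every $\ker(1-b_i)$. This contradicts \eqref{E:Quad}.

\smallskip\noindent\emph{Step 4: the rack $\ZZ/2$.}
Put $a=v_{1}$ and $v=v_{-1}$. Then $\ker(1-\sigma)=\CC\,a\otimes a$, so \eqref{E:Quad} says that $\Nic=\CC\langle a,v\rangle/(a^2)$. Write $\csh_{n-1,1}(w)=\partial_aw\otimes a+\partial_vw\otimes v$. Here $\partial_v$ is the derivation with $\partial_vv=1$ and $\partial_va=0$, while
\[
\partial_aa=1,\qquad\partial_av=0,\qquad\partial_a(ww')=w\,\partial_aw'+(-1)^{\deg w'}(\partial_aw)\,w'.
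\]
By \eqref{E:Fact}, both operators descend to $\Nic$, and an element of $\Nic$ without constant term that is killed by both is zero.

Put $u=av+va$ and $W=\CC v\oplus\CC u$. The subalgebra of $\Nic$ generated by $W$ is free. Indeed, for the lexicographic order with $a>v$, the words in $v,u$ have as leading monomials the corresponding words in $v,av$, which are distinct and avoid $a^2$. The operator $\partial_a$ kills $v$ and $u$, hence this subalgebra. So $\partial_v$ is injective on $W^{\otimes n}\subset\Nic$ for $n\ge1$.

In $\Nic$ one has $\partial_vu=2a$, $av=u-va$, and $au=ua$. Define $\tau\colon W\otimes W\to W\otimes W$ by
\[
v\otimes v\mapsto v\otimes v,\quad v\otimes u\mapsto u\otimes v,\quad u\otimes v\mapsto2u\otimes v-v\otimes u,\quad u\otimes u\mapsto u\otimes u .
\]
For $\ell,\ell'\in W$, these relations say that $(\partial_v\ell)\,\ell'$ is obtained from $\tau(\ell\otimes\ell')$ by applying $\partial_v$ to the second factor and multiplying. Let $\tau_i$ be $\tau$ acting in the places $i,i+1$. By the Leibniz rule, $\partial_v$ on $W^{\otimes n}$ is the operator
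\[
\Phi_n=1+\tau_{n-1}+\tau_{n-1}\tau_{n-2}+\cdots+\tau_{n-1}\cdots\tau_1,
\]
followed by $\partial_v$ on the last factor and multiplication. So every $\Phi_n$ is injective.

Take $n=9$. Identify $W^{\otimes9}$ with $\Lambda^*(\CC^9)$, sending the word with the letter $u$ in places $i_1<\cdots<i_j$ to $e_{i_1}\wedge\cdots\wedge e_{i_j}$. Then $\tau_i$ is induced by $e_i\mapsto2e_i-e_{i+1}$, $e_{i+1}\mapsto e_i$. This is the Burau representation at $-1$, so the $\tau_i$ satisfy the braid relations. Put
\[
\gamma=\tau_8\cdots\tau_1,\qquad\varepsilon=\tau_8\gamma,\qquad\Phi'=\Id\otimes\Phi_8,\qquad\Phi''=\Phi_8\otimes\Id .
\]
We have $\Phi_9=\Phi'+\gamma=1+\tau_8\Phi''$. Also $\gamma\tau_{i+1}=\tau_i\gamma$, so $\gamma\Phi'=\Phi''\gamma$. Together these give the identity of \cite{DKKT}:
\[
\Phi_9\,(1-\gamma)=(1-\varepsilon)\,\Phi'.
\]
As $\Phi_9$ and $\Phi'$ are injective, the fixed spaces of $\gamma$ and of $\varepsilon$ have the same dimension in any subspace stable under all the $\tau_i$.

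Let $E\subset\CC^9$ be spanned by the vectors $f_i=e_i-e_{i+1}$, $1\le i\le8$. The operator $\tau_i$ sends $f_{i\pm1}$ to $f_{i\pm1}\pm f_i$ and fixes the other $f_j$. So $E$ is stable, and
\begin{align*}
\gamma f_i&=f_{i-1}\ \ (2\le i\le8),&&&\gamma f_1&=f_1-f_2+\cdots+f_7-f_8,\\
\varepsilon f_i&=f_{i-1}\ \ (2\le i\le7),&\varepsilon f_8&=f_7-f_8,&\varepsilon f_1&=f_1-f_2+\cdots+f_7-2f_8 .
\end{align*}
The vector $f_8$ is cyclic for both operators, and their characteristic polynomials on $E$ are $(t^9+1)/(t+1)$ and $t^8+1$ respectively. Their eigenvalues are thus $-\zeta^j$ and $\eta^{2j-1}$ for $1\le j\le8$, where $\zeta$ and $\eta$ are primitive roots of unity of orders $9$ and $16$.

On $\Lambda^4E$, the dimension of the fixed space of $\gamma$ is the number of $4$-element subsets of $\{1,\ldots,8\}$ with sum $\equiv0\pmod9$. For $\varepsilon$ it is the number of those with sum $\equiv2\pmod8$. The possible sums range from $10$ to $26$. So the first condition means that the sum is $18$, and the second that it is $10$, $18$ or $26$. The two dimensions differ by $2$. This last contradiction proves the theorem. \qed

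\end{document}
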